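# A short proof of the multi-point distribution formula for TASEP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu expressed the joint distribution of TASEP at arbitrary space-time points, for an arbitrary initial configuration, as a contour integral of a Fredholm determinant. His proof passes through periodic TASEP and a summation theorem for nested Bethe roots. We give a short direct proof of the same formula. A wedge product of one-particle functions is a martingale, and multiplying it by the indicator of $\{x_k(t)\ge a\}$ is the same as applying a deterministic linear map. This expresses the probability as an integral of an $N\times N$ determinant. Block elimination and Cauchy's integral formula then identify that determinant with Liu's.

## 1. Introduction

### 1.1 The theorem

In TASEP, particles $x_1(t)>\dots>x_N(t)$ on $\mathbb Z$ jump one step to the right at rate 1, provided the target site is empty. Write $X(t)=(x_1(t),\dots,x_N(t))$. Fix the initial configuration $X(0)=Y=(y_1,\dots,y_N)$, times $0\le t_1\le\dots\le t_m$, labels $k_1,\dots,k_m\in\{1,\dots,N\}$, and integers $a_1,\dots,a_m$. Put

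$$F_0=1,\qquad F_\ell(w)=w^{k_\ell}(w+1)^{-a_\ell-k_\ell}e^{t_\ell w}\quad(1\le \ell\le m).$$

We recall the definitions of [Liu, §2.1].

**The initial data.** Let $\lambda_j=(y_j+j)-(y_N+N)$ for $j\le N$, let $\lambda_j=0$ for $j>N$, and write $|\lambda|=\sum_j\lambda_j$. For $M>N+|\lambda|$, the ratio

$$\mathcal G(w_1,\dots,w_M)=\frac{\det[w_i^{-j}(w_i+1)^{\lambda_j}]_{i,j=1}^M}{\det[w_i^{-j}]_{i,j=1}^M}$$

is a symmetric polynomial of degree at most $|\lambda|$ with constant term 1. It is therefore a polynomial in the power sums $p_r=\sum_i w_i^r$, $1\le r\le|\lambda|$. This polynomial does not depend on $M$, since setting $w_M=0$ gives the same ratio in $M-1$ variables. Let $\chi(v,u)$ be its value at $p_r=u^r-v^r$, and set

$$\mathcal K^{\rm ess}(v,u)=\frac{\chi(v,u)}{v-u}\Big(\frac{u+1}{v+1}\Big)^{y_N+N}.$$

**The contours.** Let $\Omega_{\rm L}\ni-1$ and $\Omega_{\rm R}\ni0$ be disjoint simply connected domains. For $*\in\{\mathrm L,\mathrm R\}$, take disjoint nested counterclockwise simple closed contours in $\Omega_*$, surrounding $-1$ or $0$ respectively. From outside to inside they are

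$$\Sigma^{\rm out}_{m,*},\dots,\Sigma^{\rm out}_{2,*},\ \Sigma_{1,*},\ \Sigma^{\rm in}_{2,*},\dots,\Sigma^{\rm in}_{m,*}.$$

Put $\Sigma_{\ell,*}=\Sigma^{\rm out}_{\ell,*}\cup\Sigma^{\rm in}_{\ell,*}$ for $2\le\ell\le m$, and $\Sigma_{m+1,*}=\emptyset$. Let $\Sigma$ be the union of all the contours. For $z_1,\dots,z_{m-1}\in\mathbb C\setminus\{0,1\}$, let $d\mu(w)$ be $\frac{dw}{2\pi i}$ times the weight

$$1\ \text{ on }\Sigma_{1,*},\qquad \frac{-z_\ell}{1-z_\ell}\ \text{ on }\Sigma^{\rm out}_{\ell+1,*},\qquad \frac1{1-z_\ell}\ \text{ on }\Sigma^{\rm in}_{\ell+1,*}.$$

The weights on each $\Sigma_{\ell,*}$ sum to 1. Kernels act on $L^2(\Sigma,|dw|)$ by integration against $\mu$.

**The determinant.** Let $f=F_\ell/F_{\ell-1}$ on $\Sigma_{\ell,\rm L}$ and $f=F_{\ell-1}/F_\ell$ on $\Sigma_{\ell,\rm R}$. Let $Q=1-z_\ell$ on $\Sigma_{\ell,\rm R}$ and $Q=1-1/z_\ell$ on $\Sigma_{\ell+1,\rm L}$, where $z_m$ is read as $0$. Define

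$$
\mathcal K(w,w')=\begin{cases}
f(w)\,\mathcal K^{\rm ess}(w,w'), & w\in\Sigma_{1,\rm R},\ \ w'\in\Sigma_{1,\rm L},\\[1mm]
\dfrac{f(w)\,Q(w')}{w-w'}, & w\in\Sigma_{\ell,\rm L}\cup\Sigma_{\ell+1,\rm R},\ \ w'\in\Sigma_{\ell,\rm R}\cup\Sigma_{\ell+1,\rm L},\ \ 1\le\ell\le m,\\[2mm]
0,&\text{otherwise.}
\end{cases}\tag{1}
$$

Call the first line block $0$ and the second line block $\ell$. The odd blocks form Liu's kernel $\mathcal K_1$, and the even blocks form his $\mathcal K_Y$. Thus, if $\Sigma$ is split into $\mathcal S_1=\Sigma_{1,\rm L}\cup\Sigma_{2,\rm R}\cup\Sigma_{3,\rm L}\cup\cdots$ and its complement $\mathcal S_2$, then

$$\mathcal K=\begin{pmatrix}0&\mathcal K_1\\ \mathcal K_Y&0\end{pmatrix}.$$

Each nonzero piece of $\mathcal K$ links two disjoint contours and is analytic near their product. Cauchy's formula in the first variable writes it as a product of two Hilbert–Schmidt operators, so $\mathcal K$ is trace class. Liu's function is

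$$\mathcal D_Y(z_1,\dots,z_{m-1}):=\det(I-\mathcal K_1\mathcal K_Y)=\det(I-\mathcal K),$$

where the second equality is the Schur complement formula. Throughout, we write

$$d\nu(z)=\frac{dz}{2\pi i\,z(1-z)}.$$

**Theorem 1** ([Liu, Theorem 2.1]). *With integration over counterclockwise circles about $0$ of radii less than 1,*

$$\mathbb P_Y\Big(\bigcap_{\ell=1}^m\{x_{k_\ell}(t_\ell)\ge a_\ell\}\Big)=\oint\!\cdots\!\oint\mathcal D_Y(z_1,\dots,z_{m-1})\,d\nu(z_1)\cdots d\nu(z_{m-1}).\tag{2}$$

*The function $\mathcal D_Y$ is also given by the series (11) below.*

Liu assumes that the points $(k_\ell,t_\ell)$ are distinct. We do not need this.

### 1.2 Earlier work

At a single time, Fredholm determinant formulas for general initial data were obtained in [BFPS] and [MQR], starting from Schütz's transition probability [Sch]. Other proofs in that case are given in [NQR] and [LT]. For several times, Johansson [Joh] and Johansson and Rahman [JR] treated geometric last passage percolation, which corresponds to step initial data. Rahman [Rah] later simplified the limiting formula.

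Theorem 1 covers arbitrary times and arbitrary initial data. Its proof in [Liu] has four ingredients:

1. the multi-point formula for periodic TASEP of Baik and Liu [BL19, BL21], and a comparison of the periodic and infinite systems;
2. a theorem on Cauchy-type sums over nested roots, proved by induction [Liu, §§4, 6];
3. analytic continuation of the periodic formula to the point where the Bethe roots collapse [Liu, §5];
4. two residue identities that remove constraints holding with probability one [Liu, §§8.7–8.8].

The later papers [LL] and [LT] use the theorem as an input. An inhomogeneous version appears in Liao's thesis [Lia], which I know only through citations. I know of no earlier proof of Theorem 1 that avoids the periodic model.

### 1.3 What is new

The formula is Liu's; the proof is new. It uses none of the four ingredients above and never sums over particle configurations. It has two parts:

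- Section 2 writes the probability as an integral of an $N\times N$ determinant $D(z_1,\dots,z_m)$. The key step is the pathwise identity of Lemma 3.
- Sections 3 and 4 prove that $D(z_1,\dots,z_{m-1},0)=\mathcal D_Y(z_1,\dots,z_{m-1})$, before any integration.

Some ideas are borrowed. The cancellation in Lemma 2 is the one behind Schütz's formula. Extracting an indicator with an auxiliary contour integral is a device used in [Joh, JR]. Lemma 6 is the familiar passage from transfer matrices to scattering matrices. Lemma 5 and Section 5 only unpack Liu's definitions; they follow [Liu, §8.4] and [BL19, §4.3] and are proved here in full.

We use only textbook results: Dynkin's formula, Cauchy's determinant, and the basic properties of trace class determinants [Sim, Ch. 3]. Specifically, for trace class $A$ we have $\det(I-A)=\prod_i(1-\zeta_i)$, where the $\zeta_i$ are the nonzero eigenvalues counted with algebraic multiplicity. If $A$ also has a continuous kernel, this determinant equals the Fredholm series.

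## 2. The probability as a finite determinant

Fix a positive integer $B$ with $B\ge|y_N+N|$ and $B\ge|a_\ell+k_\ell|$ for all $\ell$. On the disconnected set $\Omega=\Omega_{\rm L}\cup\Omega_{\rm R}$, consider two spaces:

- $\mathcal M$ consists of the meromorphic functions with a pole of order at most $B$ at $-1$, a pole of order at most $N$ at $0$, and no other poles.
- $\mathcal M_0$ consists of the holomorphic functions that vanish to order at least $B$ at $-1$.

Let $V=\mathcal M/\mathcal M_0$. Write $h^{\rm L}=h\mathbf 1_{\Omega_{\rm L}}$ and $h^{\rm R}=h\mathbf 1_{\Omega_{\rm R}}$. Then $V=V^{\rm L}\oplus V^{\rm R}$ is finite-dimensional. The space $V^{\rm L}$ has dimension $2B$, and $V^{\rm R}$ has the $N$ coordinates $\operatorname{Res}_{w=0}w^{i-1}h(w)$, $1\le i\le N$.

Let $P_{\rm L}h$ and $P_{\rm R}h$ be the principal parts of $h$ at $-1$ and $0$, regarded as rational functions on all of $\Omega$. Define

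$$L_\ell h=F_\ell^{-1}P_{\rm L}(F_\ell h),\qquad R_\ell h=F_\ell^{-1}P_{\rm R}(F_\ell h),\qquad T_\ell(z)=I-(1-z)(L_\ell+R_\ell).$$

On each component of $\Omega$, a principal part of $F_\ell h$ is either holomorphic or differs from $F_\ell h$ by a holomorphic function. Since $F_\ell^{-1}\in\mathcal M$, the maps $L_\ell$ and $R_\ell$ preserve $\mathcal M$. They vanish on $\mathcal M_0$, because $F_\ell h$ is holomorphic for $h\in\mathcal M_0$. So they act on $V$. By the definition of principal parts,

$$L_\ell^2=L_\ell,\qquad R_\ell^2=R_\ell,\qquad L_\ell R_\ell=R_\ell L_\ell=0.\tag{3}$$

The range of $R_\ell$ is spanned by $F_\ell^{-1}w^{-i}$, $1\le i\le N-k_\ell$. These functions have poles of different orders at $0$, so $R_\ell$ has rank $N-k_\ell$ on $V$.

Every configuration $X$ reachable from $Y$ satisfies $x_1+1\ge\dots\ge x_N+N\ge-B$. For such $X$ put

$$\psi_j=e^{-tw}\,w^{-j}(w+1)^{x_j+j}\in\mathcal M,\qquad \Psi(t,X)=\psi_1\wedge\dots\wedge\psi_N\in\Lambda^NV.$$

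Write $\Psi_t=\Psi(t,X(t))$ and $\phi_j=w^{-j}(w+1)^{y_j+j}$, so that $\Psi_0=\phi_1\wedge\dots\wedge\phi_N$.

**Lemma 2.** *$\Psi_t$ is a martingale.*

*Proof.* Let $\Psi^{(j)}$ be $\Psi$ with its $j$th factor replaced by $w\psi_j$. Then $\partial_t\Psi=-\sum_j\Psi^{(j)}$. A jump of particle $j$ multiplies $\psi_j$ by $w+1$, so it adds $\Psi^{(j)}$ to $\Psi$. If the jump is blocked, then $x_{j-1}=x_j+1$, so $w\psi_j=\psi_{j-1}$ and $\Psi^{(j)}=0$. Hence the generator of TASEP sends $\Psi$ to $\sum_j\Psi^{(j)}=-\partial_t\Psi$.

The finitely many coordinates of $\Psi$ and $\partial_t\Psi$ grow at most polynomially in $X$, locally uniformly in $t$. Each $x_j(t)-y_j$ is dominated by a Poisson process. So Dynkin's formula applies. ∎

Define a deterministic linear map on $\Lambda^NV$ by

$$\Pi_\ell=\oint z^{k_\ell-N}\,\Lambda^NT_\ell(z)\,d\nu(z),$$

where the circle has radius less than 1 and $\Lambda^NT(h_1\wedge\dots\wedge h_N)=Th_1\wedge\dots\wedge Th_N$.

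**Lemma 3.** *For every reachable $X$, we have $\Pi_\ell\Psi(t_\ell,X)=\mathbf 1\{x_{k_\ell}\ge a_\ell\}\,\Psi(t_\ell,X)$.*

*Proof.* Drop the index $\ell$, and let $q(z)=z^{k-N}\,T(z)\psi_1\wedge\dots\wedge T(z)\psi_N$. Each $T(z)\psi_j$ is affine in $z$, and $q(1)=\Psi$. The integral $\oint z^n\,d\nu(z)$ equals 1 for $n\le0$ and 0 for $n\ge1$. Finally,

$$F\psi_j=w^{k-j}(w+1)^{x_j+j-a-k}.$$

Suppose $x_k\ge a$. For $j\le k$ we have $x_j+j\ge a+k$, so $F\psi_j$ is a polynomial and $T(z)\psi_j=\psi_j$. Thus $q$ contains only powers $z^n$ with $n\le0$, and its integral is $q(1)=\Psi$.

Suppose $x_k<a$. For $j\ge k$ the rational function $F\psi_j$ has degree $x_j-a<0$, so it is the sum of its principal parts. Hence $T(z)\psi_j=z\psi_j$ for these $N-k+1$ indices. Thus $q$ contains only powers $z^n$ with $n\ge1$, and its integral is 0. ∎

For nonzero $z_1,\dots,z_m$ define

$$D(z_1,\dots,z_m)=\prod_{\ell=1}^m z_\ell^{k_\ell-N}\cdot\det\Big[\operatorname{Res}_{w=0}\,w^{i-1}\big(T_m(z_m)\cdots T_1(z_1)\phi_j\big)(w)\Big]_{i,j=1}^N.\tag{4}$$

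**Proposition 4.** *The probability in (2) equals $\oint\cdots\oint D\,d\nu(z_1)\cdots d\nu(z_m)$, over circles of radii less than 1.*

*Proof.* Let $\mathcal E_\ell$ be the intersection of the first $\ell$ events in (2), and let $t_0=0$. By Lemma 3 and then Lemma 2,

$$\mathbb E[\mathbf 1_{\mathcal E_\ell}\Psi_{t_\ell}]=\Pi_\ell\,\mathbb E[\mathbf 1_{\mathcal E_{\ell-1}}\Psi_{t_\ell}]=\Pi_\ell\,\mathbb E[\mathbf 1_{\mathcal E_{\ell-1}}\Psi_{t_{\ell-1}}].$$

Hence $\mathbb E[\mathbf 1_{\mathcal E_m}\Psi_{t_m}]=\Pi_m\cdots\Pi_1\Psi_0$. Apply to both sides the linear functional

$$h_1\wedge\dots\wedge h_N\longmapsto\det[\operatorname{Res}_{w=0}w^{i-1}h_j]_{i,j=1}^N.$$

It takes the value 1 on every $\Psi(t,X)$, because the matrix $[\operatorname{Res}_{w=0}w^{i-1}\psi_j]$ is unitriangular. The left side becomes $\mathbb P_Y(\mathcal E_m)$ and the right side becomes the stated integral. ∎

The rest of the paper involves no probability.

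## 3. Block elimination

For $h\in\mathcal M$, let $Jh\in\mathcal M$ be the function that is zero on $\Omega_{\rm R}$ and is given on $\Omega_{\rm L}$ by

$$(Jh)(u)=-\oint_{\Sigma_{1,\rm R}}h(v)\,\mathcal K^{\rm ess}(v,u)\,\frac{dv}{2\pi i}.$$

It depends only on the principal part of $h$ at $0$. So $J$ vanishes on $\mathcal M_0$ and induces a map $V^{\rm R}\to V^{\rm L}$.

**Lemma 5.** *$J\phi_j=\phi_j^{\rm L}$ for $1\le j\le N$.*

*Proof.* With $q_j(w)=w^{-j}(w+1)^{\lambda_j}$, we must show that

$$q_j(u)=\oint_{|v|=\varepsilon}q_j(v)\,\frac{\chi(v,u)}{u-v}\,\frac{dv}{2\pi i}\tag{5}$$

for small $\varepsilon<|u|$. Take $M>N+|\lambda|$, and let $W=(w_1,\dots,w_M)$ list the roots of $w^M=\varepsilon^M$. For $v\in W$, let $W_v$ be $W$ with $v$ replaced by $u$. For $1\le r\le|\lambda|$ we have $p_r(W)=0$ and $p_r(W_v)=u^r-v^r$. Hence $\mathcal G(W)=1$ and $\mathcal G(W_v)=\chi(v,u)$.

In particular, the matrix $[q_j(w_i)]_{i,j=1}^M$ is invertible. Expand the vector $(q_j(u))_{j\le M}$ in its rows. Cramer's rule and Vandermonde's formula give

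$$q_j(u)=\sum_{v\in W}q_j(v)\,\frac{\mathcal G(W_v)}{\mathcal G(W)}\,\frac{v^M}{u^M}\prod_{v'\in W\setminus\{v\}}\frac{u-v'}{v-v'}
=\Big(1-\frac{\varepsilon^M}{u^M}\Big)\frac1M\sum_{v\in W}v\,q_j(v)\,\frac{\chi(v,u)}{u-v}.$$

The last average is a Riemann sum for the integral in (5). Let $M\to\infty$. ∎

For $\mathbf h=(h_1,\dots,h_m)\in\mathcal M^m$, set $h_{m+1}=0$ and

$$c_\ell=(1-z_\ell)L_\ell h_\ell+(z_\ell^{-1}-1)R_\ell h_{\ell+1}\qquad(1\le\ell\le m).$$

Define $S\mathbf h\in\mathcal M^m$ by

$$(S\mathbf h)_1^{\rm L}=Jh_1,\qquad (S\mathbf h)_{\ell+1}^{\rm L}=(h_\ell-c_\ell)^{\rm L},\qquad (S\mathbf h)_\ell^{\rm R}=(h_{\ell+1}+c_\ell)^{\rm R},\tag{6}$$

with $1\le\ell<m$ in the second formula and $1\le\ell\le m$ in the third. The map $S$ preserves $\mathcal M_0^m$, so it acts on $V^m$. It involves $z_m$ only through $c_m=(1-z_m)L_mh_m$, so it is also defined at $z_m=0$.

**Lemma 6.** *$D(z_1,\dots,z_m)=\det_{V^m}(I-S)$. In particular, $D$ is a polynomial in $z_m$.*

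*Proof.* Define $\hat S$ on $V^{m+1}$ by letting $h_{m+1}$ be free, using (6) for all $1\le\ell\le m$, and setting $(\hat S\mathbf h)^{\rm R}_{m+1}=0$. The rows of $\hat S$ indexed by $h_{m+1}^{\rm R}$ vanish, and so do the columns indexed by $h_{m+1}^{\rm L}$. Hence $\det(I-\hat S)=\det(I-S)$.

Write $T_\ell=T_\ell(z_\ell)$ and $U_\ell=I+(z_\ell^{-1}-1)R_\ell$. By (3) and the rank of $R_\ell$,

$$U_\ell T_\ell=I-(1-z_\ell)L_\ell,\qquad \det\nolimits_V U_\ell=z_\ell^{k_\ell-N}.$$

Make the block unitriangular change of variables

$$r=h_1^{\rm R},\qquad d_0=h_1^{\rm L}-Jh_1^{\rm R},\qquad d_\ell=h_{\ell+1}-T_\ell h_\ell\quad(1\le\ell\le m).$$

Then $U_\ell d_\ell=h_{\ell+1}-h_\ell+c_\ell$. By (6), the components of $(I-\hat S)\mathbf h$ are therefore

$$d_0,\qquad (U_\ell d_\ell)^{\rm L}\ \text{ and }\ -(U_\ell d_\ell)^{\rm R}\quad(1\le\ell\le m),\qquad h_{m+1}^{\rm R}.$$

The last component equals $\Theta r$ plus a linear function of $d_0,\dots,d_m$, where

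$$\Theta r=\big(T_m\cdots T_1(r+Jr)\big)^{\rm R}.$$

This system is block triangular, so

$$\det(I-S)=\pm\prod_{\ell=1}^m\det\nolimits_V U_\ell\cdot\det\nolimits_{V^{\rm R}}\Theta,$$

with a sign that does not depend on the $z_\ell$.

Lemma 5 gives $\Theta\phi_j^{\rm R}=(T_m\cdots T_1\phi_j)^{\rm R}$. The coordinate matrix of $\phi_1^{\rm R},\dots,\phi_N^{\rm R}$ is unitriangular, so $\det\Theta$ is the determinant in (4). Thus $\det(I-S)=\pm D$.

To fix the sign, take all $z_\ell=1$. Then $T_\ell=I$, so $D=1$. Also $c_\ell=0$, so $S$ is nilpotent by (6), and $\det(I-S)=1$. ∎

## 4. Identification with the Fredholm determinant

We use the following fact: nilpotent parts of an operator do not affect its determinant.

**Lemma 7.** *Let $A$ be a trace class operator on a Hilbert space $H$, and let $E\subset H$ be an $A$-invariant subspace, not necessarily closed. Let $\pi$ be a linear map of $E$ onto a finite-dimensional space, and let $S$ be a linear map on that space with $\pi A=S\pi$ on $E$. Suppose that $A^pH\subset E$ and $A^p(\ker\pi)=0$ for some $p$. Then $\det(I-A)=\det(I-S)$.*

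*Proof.* Fix $\zeta\ne0$ and $n\ge1$. Since $A$ is nilpotent on $H/E$ and on $\ker\pi$, the map $(A-\zeta)^n$ is bijective on both. So $\ker(A-\zeta)^n$ lies in $E$, and $\pi$ maps it injectively into $\ker(S-\zeta)^n$.

This map is onto. Indeed, if $(S-\zeta)^n\pi g=0$, then $(A-\zeta)^ng\in\ker\pi$, so it equals $(A-\zeta)^ng_0$ for some $g_0\in\ker\pi$. Then $g-g_0$ is the required preimage.

Thus $A$ and $S$ have the same nonzero eigenvalues with the same algebraic multiplicities. ∎

**Proposition 8.** *For $z_1,\dots,z_{m-1}\notin\{0,1\}$ and $z_m=0$, we have $\mathcal D_Y=\det_{V^m}(I-S)$.*

*Proof.* **Step 1: transpose and conjugate.** Let $s_\ell=\prod_{i<\ell}(-1/z_i)$. Put $\gamma=s_\ell F_{\ell-1}$ on $\Sigma_{\ell,\rm L}$ and $\gamma=-s_\ell F_\ell$ on $\Sigma_{\ell,\rm R}$. Let $A$ be the operator on $H=L^2(\Sigma,|dw|)$ with kernel

$$A(w,w')=\gamma(w)^{-1}\,\mathcal K(w',w)\,\gamma(w').$$

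It is trace class and has the same Fredholm series as $\mathcal K$, so $\det(I-A)=\mathcal D_Y$. Substituting (1) gives

$$(Ag)(u)=-\oint_{\Sigma_{1,\rm R}}g(v)\,\mathcal K^{\rm ess}(v,u)\,\frac{dv}{2\pi i}\qquad(u\in\Sigma_{1,\rm L})\tag{7}$$

and

$$(Ag)(w)=\pm(1-z_\ell)\big[I_{\rm L}(w)+z_\ell^{-1}I_{\rm R}(w)\big].\tag{8}$$

In (8), the sign is $+$ for $w\in\Sigma_{\ell,\rm R}$ and $-$ for $w\in\Sigma_{\ell+1,\rm L}$, and

$$I_{\rm L}(w)=\frac1{F_\ell(w)}\int_{\Sigma_{\ell,\rm L}}\frac{F_\ell(u)g(u)}{w-u}\,d\mu(u),\qquad
I_{\rm R}(w)=\frac1{F_\ell(w)}\int_{\Sigma_{\ell+1,\rm R}}\frac{F_\ell(v)g(v)}{w-v}\,d\mu(v).$$

For $\ell=m$, the term containing $I_{\rm R}$ is absent.

**Step 2: the subspace $E$.** Call $g\in H$ *regular on $\Sigma_{\ell,\rm R}$* if it agrees there with a single function in $\mathcal M$. Call it *regular on $\Sigma_{\ell,\rm L}$* if it agrees on each contour of $\Sigma_{\ell,\rm L}$ with some function in $\mathcal M$; the two contours may use different functions. Let $E$ consist of the functions that are regular on all these sets.

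For $g\in E$ define $\rho g=(h_1,\dots,h_m)\in\mathcal M^m$ as follows. On $\Omega_{\rm R}$, let $h_\ell$ be the continuation of $g|_{\Sigma_{\ell,\rm R}}$. On $\Omega_{\rm L}$, let $h_1$ be the continuation of $g|_{\Sigma_{1,\rm L}}$, and let

$$h_{\ell+1}=\frac{g^{\rm in}-z_\ell\,g^{\rm out}}{1-z_\ell}\qquad(1\le\ell<m),\tag{9}$$

where $g^{\rm in}$ and $g^{\rm out}$ are the continuations of $g$ from the two contours of $\Sigma_{\ell+1,\rm L}$. This is their average with the weights of $\mu$. The map $\rho:E\to\mathcal M^m$ is onto, since we may take $g^{\rm in}=g^{\rm out}$.

**Step 3: $A$ acts as $S$.** Let $\Gamma\subset\Omega_*$ be one of our contours, and let $h$ be meromorphic on $\Omega$ with poles only in $\{-1,0\}$. For $w\notin\Gamma\cup\{-1,0\}$, the residue theorem gives

$$\oint_\Gamma\frac{h(w')}{w-w'}\,\frac{dw'}{2\pi i}=(P_*h)(w)-h(w)\,\mathbf 1\{w\text{ is inside }\Gamma\}.\tag{10}$$

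Let $g\in E$ and $\rho g=\mathbf h$. By (7), $Ag=Jh_1$ on $\Sigma_{1,\rm L}$. Since $\Sigma_{\ell,*}$ lies between the two contours of $\Sigma_{\ell+1,*}$, formulas (8) and (10) give the remaining values:

| $w$ on | $I_{\rm L}$ | $I_{\rm R}$ | $Ag$ |
|---|---|---|---|
| $\Sigma_{\ell,\rm R}$ | $L_\ell h_\ell$ | $R_\ell h_{\ell+1}+\frac{z_\ell}{1-z_\ell}h_{\ell+1}$ | $h_{\ell+1}+c_\ell$ |
| $\Sigma^{\rm out}_{\ell+1,\rm L}$ | $L_\ell h_\ell$ | $R_\ell h_{\ell+1}$ | $-c_\ell$ |
| $\Sigma^{\rm in}_{\ell+1,\rm L}$ | $L_\ell h_\ell-h_\ell$ | $R_\ell h_{\ell+1}$ | $(1-z_\ell)h_\ell-c_\ell$ |

Hence $Ag\in E$. The average (9) of the last two values of $Ag$ is $h_\ell-c_\ell$. Comparing with (6), we get $\rho A=S\rho$. The table and (7) also show that $\rho g=0$ implies $Ag=0$.

Let $\pi:E\to V^m$ be $\rho$ followed by the quotient map. Then $\pi$ is onto and $\pi A=S\pi$.

**Step 4: $A^{m+1}(\ker\pi)=0$.** On $\mathcal M_0^m$, the terms $Jh_1$ and $c_\ell$ vanish. There $S$ only shifts the left components up one index and the right components down one index, so $S^m=0$. For $g\in\ker\pi$ we get $\rho A^mg=S^m\rho g=0$, and hence $A^{m+1}g=0$.

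**Step 5: $A^mH\subset E$.** Let $g\in H$ be arbitrary. By (7), $Ag$ is regular on $\Sigma_{1,\rm L}$. A Cauchy integral over contours in one component of $\Omega$ is holomorphic on the other component, and $F_\ell^{-1}\in\mathcal M$. So $I_{\rm L}$ is always regular on $\Sigma_{\ell,\rm R}$, and $I_{\rm R}$ is always regular on $\Sigma_{\ell+1,\rm L}$. In particular, $Ag$ is regular on $\Sigma_{m,\rm R}$. Applying (10) to the other integral in (8) shows that, for $\ell<m$:

- if $g$ is regular on $\Sigma_{\ell,\rm L}$, then $Ag$ is regular on $\Sigma_{\ell+1,\rm L}$;
- if $g$ is regular on $\Sigma_{\ell+1,\rm R}$, then $Ag$ is regular on $\Sigma_{\ell,\rm R}$.

Therefore $A^mg\in E$. Lemma 7 now applies with $p=m+1$. ∎

**Proof of (2).** By Lemma 6, $D$ is a polynomial in $z_m$. So the $z_m$-integral in Proposition 4 evaluates $D$ at $z_m=0$. By Lemma 6 and Proposition 8,

$$D(z_1,\dots,z_{m-1},0)=\mathcal D_Y(z_1,\dots,z_{m-1}).$$

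This proves (2). ∎

## 5. The series form

It remains to derive Liu's series for $\mathcal D_Y$. For vectors $\mathbf a$ and $\mathbf b$, write

$$\Delta(\mathbf a)=\prod_{i<j}(a_j-a_i),\qquad \Delta(\mathbf a;\mathbf b)=\prod_{i,j}(a_i-b_j),\qquad f(\mathbf a)=\prod_if(a_i).$$

For $\mathbf u^\ell\in(\Sigma_{\ell,\rm L})^{n_\ell}$ and $\mathbf v^\ell\in(\Sigma_{\ell,\rm R})^{n_\ell}$, put

$$C_\ell=\frac{\Delta(\mathbf u^\ell)\Delta(\mathbf v^\ell)}{\Delta(\mathbf u^\ell;\mathbf v^\ell)},\qquad
\Xi_\ell=\frac{\Delta(\mathbf u^\ell;\mathbf v^{\ell+1})\,\Delta(\mathbf v^\ell;\mathbf u^{\ell+1})}{\Delta(\mathbf u^\ell;\mathbf u^{\ell+1})\,\Delta(\mathbf v^\ell;\mathbf v^{\ell+1})}.$$

The series, with every variable integrated against $\mu$, is

$$
\begin{aligned}
\mathcal D_Y=\sum_{n_1,\dots,n_m\ge0}\frac{(-1)^{n_1(n_1+1)/2}}{(n_1!\cdots n_m!)^2}\int&\frac{\det[\mathcal K^{\rm ess}(v^1_i,u^1_j)]_{i,j=1}^{n_1}}{C_1}\prod_{\ell=1}^mC_\ell^2\,f(\mathbf u^\ell)f(\mathbf v^\ell)\\
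&\times\prod_{\ell=1}^{m-1}\Xi_\ell\,(1-z_\ell)^{n_\ell}(1-1/z_\ell)^{n_{\ell+1}}\;d\mu .
\end{aligned}\tag{11}
$$

*Proof of (11).* The Fredholm series of $\det(I-\mathcal K)$ converges absolutely by Hadamard's inequality. In each term, group the variables into vectors $\mathbf u^\ell$ on $\Sigma_{\ell,\rm L}$ and $\mathbf v^\ell$ on $\Sigma_{\ell,\rm R}$. By (1), the matrix $[\mathcal K(w_i,w_j)]$ is block diagonal when its rows and columns are ordered as

$$\text{rows: }\ \mathbf v^1\mid\mathbf u^1,\mathbf v^2\mid\mathbf u^2,\mathbf v^3\mid\cdots\mid\mathbf u^m,\qquad
\text{columns: }\ \mathbf u^1\mid\mathbf v^1,\mathbf u^2\mid\mathbf v^2,\mathbf u^3\mid\cdots\mid\mathbf v^m.$$

Its determinant vanishes unless every block is square. This forces $\mathbf u^\ell$ and $\mathbf v^\ell$ to have the same length $n_\ell$. The total number of variables is then even, the combinatorial factor is $(n_1!\cdots n_m!)^{-2}$, and the column reordering contributes $(-1)^{n_1+\dots+n_m}$.

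Take out the factors $f$ and $Q$. They give the factors $f$, $1-z_\ell$ and $1-1/z_\ell$ in (11). Block 0 leaves $\det[\mathcal K^{\rm ess}(v_i^1,u_j^1)]$. To block $\ell\ge1$, apply Cauchy's formula

$$\det\Big[\frac1{a_i-b_j}\Big]_{i,j=1}^n=(-1)^{\binom n2}\frac{\Delta(\mathbf a)\Delta(\mathbf b)}{\Delta(\mathbf a;\mathbf b)}$$

with $\mathbf a=(\mathbf u^\ell,\mathbf v^{\ell+1})$ and $\mathbf b=(\mathbf v^\ell,\mathbf u^{\ell+1})$. The result is

$$(-1)^{\binom{n_\ell}2+\binom{n_{\ell+1}}2+n_{\ell+1}}\,C_\ell\,C_{\ell+1}\,\Xi_\ell,$$

where $n_{m+1}=0$ and $C_{m+1}=\Xi_m=1$. The product of all the signs is $(-1)^{\binom{n_1}2+n_1}=(-1)^{n_1(n_1+1)/2}$. This gives (11) and completes the proof of Theorem 1. ∎

## 6. Two consequences of the proof

**Reversed inequalities.** On a circle of radius greater than 1, the integral $\oint z^n\,d\nu(z)$ equals $0$ for $n\le0$ and $-1$ for $n\ge1$. With such a circle, the proof of Lemma 3 yields the factor $-\mathbf 1\{x_{k_\ell}<a_\ell\}$. So enlarging any of the $z_\ell$-circles in (2) past 1 replaces the corresponding events by their complements, with a factor $-1$ for each. This recovers [Liu, Proposition 2.3].

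**The choice of kernel.** We used only two properties of $\mathcal K^{\rm ess}$: Lemma 5, and the fact that $(u+1)^B\mathcal K^{\rm ess}(v,u)$ is holomorphic on $\Omega_{\rm R}\times\Omega_{\rm L}$ for some $B$. The determinant (4) involves neither the kernel nor the contours. Hence every kernel with these two properties gives the same function $\mathcal D_Y$, as observed in [Liu, §2.1.3].

## References

- **[BL19]** J. Baik and Z. Liu, Multipoint distribution of periodic TASEP, *J. Amer. Math. Soc.* 32 (2019), 609–674.
- **[BL21]** J. Baik and Z. Liu, Periodic TASEP with general initial conditions, *Probab. Theory Related Fields* 179 (2021), 1047–1144.
- **[BFPS]** A. Borodin, P. L. Ferrari, M. Prähofer and T. Sasamoto, Fluctuation properties of the TASEP with periodic initial configuration, *J. Stat. Phys.* 129 (2007), 1055–1080.
- **[Joh]** K. Johansson, The two-time distribution in geometric last-passage percolation, *Probab. Theory Related Fields* 175 (2019), 849–895.
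- **[JR]** K. Johansson and M. Rahman, Multitime distribution in discrete polynuclear growth, *Comm. Pure Appl. Math.* 74 (2021), 2561–2627.
- **[Lia]** Y. Liao, Ph.D. thesis, University of Michigan, 2021.
- **[LL]** Y. Liao and Z. Liu, Multipoint distributions of the KPZ fixed point with compactly supported initial conditions, arXiv:2509.03246.
- **[Liu]** Z. Liu, Multipoint distribution of TASEP, *Ann. Probab.* 50 (2022), 1255–1321; arXiv:1907.09876. Numbering follows the arXiv version.
- **[LT]** Z. Liu and T. Tripathi, A determinant identity for the sum of contour integral matrices, arXiv:2604.24747.
- **[MQR]** K. Matetski, J. Quastel and D. Remenik, The KPZ fixed point, *Acta Math.* 227 (2021), 115–203.
- **[NQR]** M. Nica, J. Quastel and D. Remenik, Solution of the Kolmogorov equation for TASEP, *Ann. Probab.* 48 (2020), 2344–2358.
- **[Rah]** M. Rahman, Revisiting the temporal law in KPZ random growth, arXiv:2504.19975.
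- **[Sch]** G. M. Schütz, Exact solution of the master equation for the asymmetric exclusion process, *J. Stat. Phys.* 88 (1997), 427–445.
- **[Sim]** B. Simon, *Trace Ideals and Their Applications*, 2nd ed., American Mathematical Society, 2005.
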